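\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}
\title[Binary automata generating free groups]{Almost every bireversible
automaton over a binary alphabet generates a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the states of an $n$-state bireversible automaton over a binary
alphabet freely generate a free group with probability $1-(e+3)/n+o(1/n)$. We
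also prove freeness for every automaton of Aleshin type with an inactive state,
which removes both parity conditions from a theorem of Steinberg, Vorobets and
Vorobets. A conjecture of Savchuk and Vorobets on free products of groups of
order two follows.
\end{abstract}
\maketitle

\section{Introduction}
Call an invertible automaton \emph{free} if its states freely generate a free
group. Automata generating non-abelian free groups were first found by Glasner
and Mozes~\cite{GM}, over alphabets with at least six letters. Over two letters,
M.~Vorobets and Y.~Vorobets~\cite{VV1} proved that the $3$-state automaton of
Aleshin~\cite{Al} is free. Replacing the inactive state of that automaton by a
chain of states, each of which may be active or inactive, gives $2^{n-2}$
automata with $n$ states. We say that these are of \emph{Aleshin type}. They were
shown to be free in~\cite{VV2} when $n$ is odd and the whole chain is inactive.
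Steinberg, Vorobets and Vorobets~\cite{SVV} proved freeness when $n$ is even and
the chain has an odd number of active states, and so obtained connected free
automata of every even rank $n\geq4$.

Complementing all outputs turns an automaton of Aleshin type into one whose
states are involutions. Muntyan and Savchuk showed that Aleshin's automaton
yields in this way a free product of three groups of order two (see~\cite{Ne}).
Savchuk and Vorobets~\cite{SV} conjectured that a free product of $n$ such groups
arises whenever the complemented automaton has an active state. They proved this
when both ends of its chain are active, and left open whether the corresponding
automata of Aleshin type are free. Further small automata generating free groups,
over four letters, are due to Bondarenko and Kivva~\cite{BK}. In the opposite
direction, D'Angeli and Rodaro~\cite{DR} recently proved that a free automaton
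with at least two states is bireversible as soon as its group is transitive on
the alphabet.

Here we prove that an automaton of Aleshin type is free if and only if it has an
inactive state (Theorem~\ref{aleshin}). This extends the main theorem
of~\cite{SVV} to the whole family and implies the conjecture of Savchuk and
Vorobets (Theorem~\ref{bellaterra}). We then show that, over a binary alphabet,
the necessary condition of D'Angeli and Rodaro is almost always sufficient. There
are $(n+1)(n!)^2$ bireversible automata on a given set of $n$ states, and
\[\bigl(n-e-2+o(1)\bigr)(n!)^2\]
of them are free, where $e=2.718\ldots$ (Theorem~\ref{generic}). This is
therefore the number of all free binary automata on these states. Up to renaming
of states we obtain at least $(1-o(1))(n+1)!$ connected free automata of rank
$n$, whereas the family of~\cite{SVV} has $2^{n-3}$ members of each even rank.

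As in~\cite{GM,VV1,VV2,SVV}, freeness is deduced from the transitivity of the
dual group on reduced words with a given pattern of signs. The new ingredient is
a criterion, valid over any alphabet, that derives this transitivity from the
action on words of length two (Theorem~\ref{local}). It is modelled on the
local-to-global results of Burger and Mozes~\cite[\S3.3]{BM}. Those results
assume a $2$-transitive action on the neighbours of a vertex, while a dual group
never mixes the states with their inverses. Other classes of random automata were
studied by Godin~\cite{Go}. The closest probabilistic result known to us is that
of Lazarovich, Levcovitz and Margolis~\cite{LLM}, who show that certain random
lattices in products of two trees are hereditarily just-infinite when both
degrees tend to infinity. In our setting one degree stays equal to four.

Two groups of results are quoted without proof, apart from textbook facts. For
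Theorem~\ref{aleshin} we use the freeness of three small automata, namely
Aleshin's~\cite{VV1} and the two four-state automata of~\cite{SVV}. For
Theorem~\ref{generic} we use the estimates of Dixon~\cite{Di} and
Babai~\cite{Ba} on random pairs of permutations. Babai's estimate depends on the
classification of finite simple groups.

Section~\ref{background} fixes our conventions and defines the two local
properties that enter the criterion. Section~\ref{cast} presents the automata and
determines how their dual groups act on short words. The criterion and the main
theorems are proved in Section~\ref{results}.

\section{Automaton groups and their duals}\label{background}
We refer to~\cite{Ne,SVV} for general background. All groups act on the right,
and $[g,h]=ghg\inv h\inv$.

\subsection{Notation for free groups and their trees}
Let $Q$ be a set with $n$ elements and let $F$ be the free group on $Q$, viewed
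as the set of reduced words in the \emph{letters} $Q^\pm=Q\cup Q\inv$. For a sign
$\eps$, we write $Q^\eps$ for $Q$ or $Q\inv$ accordingly. Permutations of $Q\inv$
are written as permutations of $Q$. The \emph{pattern} of a word is its sequence
of signs. The \emph{fans} of a reduced word $w$ are the two sets
\[\Phi(w,\eps)=\{wx\mid x\in Q^\eps,\ wx\text{ is reduced}\}.\]
Each has $n$ or $n-1$ elements.

Consider the automorphisms of the Cayley tree of $F$ that fix the empty word and
preserve the orientation of the edges $w\to wq$, $q\in Q$. They preserve prefixes
and patterns. An example is the automorphism $\sigma^\pm$ of $F$ that extends a
permutation $\sigma$ of $Q$. The \emph{section} $g|_w$ of such a tree
automorphism $g$ is defined by $(wu)g=(wg)(u\,g|_w)$ for all $u\in F$. It
satisfies
\[(gh)|_w=g|_w\,h|_{wg},\qquad g|_{wu}=(g|_w)|_u.\]
A group $D$ of such automorphisms is \emph{self-similar} if it is closed under
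taking sections. It is \emph{transitive on patterns} if any two reduced words
with the same pattern lie in one orbit. We write $D_w$ for the stabilizer of $w$
and $D^{(m)}$ for the pointwise stabilizer of the words of length $m$.

The next observation replaces the reversal of words used in~\cite{SVV}.

\begin{lemma}\label{reverse}
If $D$ is self-similar, then $g\mapsto g|_w$ is an isomorphism
$D_w\to D_{w\inv}$, and $(wu)g=w(u\,g|_w)$ for $g\in D_w$, $u\in F$.
\end{lemma}
\begin{proof}
The formula is the definition of a section. Taking $u=w\inv$ shows that $g|_w$
fixes $w\inv$. The inverse homomorphism is $h\mapsto h|_{w\inv}$.
\end{proof}

\subsection{Bireversible automata and the dual group}
An \emph{automaton} $\Ac$ with state set $Q$ over a finite alphabet $X$ assigns
to $q\in Q$ and $i\in X$ a next state $q_i$ and an output $q(i)\in X$. Our
automata are all \emph{invertible}, that is, each map $i\mapsto q(i)$ is a
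permutation. The inverse automaton has state set $Q\inv$, with $q\inv(q(i))=i$
and $(q\inv)_{q(i)}=(q_i)\inv$. The rule $(iv)x=x(i)(vx_i)$, for $x\in Q^\pm$,
defines an action of $F$ on $X^*$. The automaton is free if and only if this
action is faithful.

The automaton is \emph{bireversible} if $x\mapsto x_i$ permutes $Q^\pm$ for every
$i\in X$. In this case define maps $\Dc_i$ on words by
\[(xw)\Dc_i=x_i\,(w\Dc_{x(i)}).\]
They respect free reduction and are locally bijective on the Cayley tree, so they
are automorphisms of it, with $\Dc_i|_x=\Dc_{x(i)}$. They generate a self-similar
group, the \emph{dual group} of $\Ac$. The following lemma is a form of the
method of~\cite{VV1,SVV}.

\begin{lemma}[Freeness criterion]\label{criterion}
Let $\Ac$ be bireversible with $n\geq3$ states, not all inducing the same
permutation of $X$. If its dual group is transitive on patterns, then $\Ac$ is
free.
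\end{lemma}
\begin{proof}
Let $N$ be the kernel of the action of $F$ on $X^*$. By induction on the length
of $w$ we have $(iv)w=(iw)\bigl(v(w\Dc_i)\bigr)$, so $N\Dc_i\subseteq N$. As
$\Dc_i$ permutes the finitely many words of each length, $N$ is invariant under
the dual group. Suppose that $N$ contains a reduced word $ux$, with $x$ a letter.
Then it contains another reduced word $ux'$ with the same pattern, and hence
contains $x\inv x'$. It therefore contains $y\inv y'$ for all letters $y,y'$ of
the same sign as $x$. Thus all states act alike, a contradiction.
\end{proof}

\subsection{The binary alphabet}
Let $X=\{0,1\}$, with addition modulo $2$. Let $A$ be the set of \emph{active}
states, those with $q(0)=1$, and let $I=Q\setminus A$. Put $\chi(q^{\pm1})=1$ for
$q\in A$ and $\chi(q^{\pm1})=0$ for $q\in I$. Write $\delta_i$ for the map
$q\mapsto q_i$. The corresponding map $\bar\delta_i$ of the inverse automaton
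agrees with $\delta_{i+1}$ on $A$ and with $\delta_i$ on $I$. Hence $\Ac$ is
bireversible exactly when $\delta_0,\delta_1$ are permutations and
$A\delta_0=A\delta_1$.

Setting $\delta=\delta_0$ and $\tau=\delta_1\delta_0\inv$, we identify the
bireversible automata with the triples $(A,\tau,\delta)$ in which $\tau,\delta$
are permutations of $Q$ and $A\tau=A$. For each value of $|A|$ there are $(n!)^2$
triples, so the total number is
\[b_n=(n+1)(n!)^2.\]
Write $\tau=\tau_A\tau_I$, with the factors supported on $A$ and $I$, and put
$\bar\tau=\tau_A\inv\tau_I$. Then
\begin{equation}\label{binary}
\bar\delta_0=\tau_A\delta,\qquad \bar\delta_1=\tau_I\delta,\qquad
\Dc_i|_x=\Dc_{i+\chi(x)}.
\end{equation}
If $\tau_A=1$, then $\Ac$ coincides with its inverse, and so the square of every
state acts trivially.

The next statement is the binary case of~\cite[Theorem C]{DR}. We include the
folding argument for completeness.

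\begin{proposition}[D'Angeli and Rodaro]\label{necessary}
A free automaton over $\{0,1\}$ with $n\geq2$ states is bireversible.
\end{proposition}
\begin{proof}
Some state is active, so the stabilizer $H$ of $0$ in $F$ has index two and rank
$2n-1$. It is the fundamental group, at either vertex, of the graph on $\{0,1\}$
with an edge from $i$ to $q(i)$ for each pair $(q,i)$. Labelling this edge by
$q_i$ gives homomorphisms $\phi_0,\phi_1\colon H\to F$, one for each base vertex.
Their kernels are conjugate in $F$. An element of both kernels acts trivially on
$X^*$, so is trivial. Since non-trivial normal subgroups of a free group
intersect non-trivially, $\phi_0$ is injective.

If the automaton is not bireversible, two edges with the same label share their
initial vertex or their terminal vertex. They cannot share both, as $\phi_0$ is
injective. Folding them therefore identifies the two vertices. Thus $\phi_0(H)$
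is generated by a subset of $Q$, which is impossible because $n<2n-1$.
\end{proof}

\subsection{Two local properties}
\begin{definition}
A self-similar group $D$ is \emph{locally alternating} if the group that it
induces on $Q^\pm$ contains $\Alt(Q)\times\Alt(Q\inv)$. It is \emph{separating}
if for all signs $\eps,\eta$ there are $g\in D^{(1)}$ and $x,x'\in Q^\eps$ such
that $g$ is trivial on $\Phi(x,\eta)$ and non-trivial on $\Phi(x',\eta)$. When
these fans have exactly four elements, we require $g$ to act on $\Phi(x',\eta)$
as a $3$-cycle.
\end{definition}

Both properties depend only on the action on words of length two. We say that a
group is \emph{large} on a set $Y$ if it induces $\Alt(Y)$ or the symmetric group
on $Y$. By Lemma~\ref{reverse}, if $D$ is locally alternating and $x$ is a
letter, then $D_x$ is large on both fans of $x$. We use two standard facts.
\begin{itemize}
\item[(A1)] If $|Y|\geq4$, a group of permutations of $Y$ normalized by $\Alt(Y)$
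is large or trivial, unless $|Y|=4$ and it is the normal Klein group $V$.
\item[(A2)] Let $G$ act on two sets of the same size $m\geq7$. If a normal
subgroup $K$ is large on both and has the same kernel on both, then the two
$G$-sets are isomorphic.
\end{itemize}
For (A2), recall that the isomorphism between the two groups induced by $K$ comes
from a bijection $f$, which is the only $K$-equivariant one. For $g\in G$ the
bijection $g\inv fg$ is also $K$-equivariant, so it equals $f$.

\begin{lemma}\label{notsep}
Let $n\geq8$ and let $D$ be locally alternating but not separating. Then there
are signs $\eps,\eta$ with the following property. For any $x,x'\in Q^\eps$ there
is a permutation $f$ of $Q^\eta$ such that $f\inv(g|_x)f=g|_{x'}$ on $Q^\eta$ for
all $g\in D_x\cap D_{x'}$.
\end{lemma}
\begin{proof}
Take signs for which separation fails. Then $K=D^{(1)}$ has the same kernel on
all the fans $\Phi(x,\eta)$, $x\in Q^\eps$. If $K$ is non-trivial on them, it is
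large on them by (A1). By (A2), $\Phi(x,\eta)$ and $\Phi(x',\eta)$ are then
isomorphic $(D_x\cap D_{x'})$-sets. This gives $f$, where in the case
$\eta=-\eps$ we let $f$ send $x\inv$ to $(x')\inv$.

Suppose that $K$ is trivial on these fans. The derived subgroup of $D_x/K$ is
$\Alt(Q^\eps\setminus\{x\})\times\Alt(Q^{-\eps})$, and it maps onto the simple
group $\Alt(\Phi(x,\eta))$. So the factor of the right degree, which is
$\Alt(Q^{-\eta}\setminus\{x\})$, maps isomorphically. By (A2), the $D_x$-sets
$\Phi(x,\eta)$ and $Q^{-\eta}\setminus\{x\}$ are isomorphic. Adding a fixed point
if $\eta=-\eps$, we see that the action $g\mapsto g|_x$ of $D_x$ on $Q^\eta$ is
isomorphic to its natural action on $Q^{-\eta}$. The same holds for $x'$, and the
lemma follows.
\end{proof}

\section{The cast}\label{cast}
In this section $D$ is the dual group of the automaton under discussion.

\subsection{Automata of Aleshin type}
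We write $q=\sigma(q_0,q_1)$ if $q$ permutes $\{0,1\}$ by $\sigma$. An automaton
of \emph{Aleshin type} has $n=r+2\geq3$ states $a,b,c_0,\ldots,c_{r-1}$, with
\begin{gather*}
a=(01)(c_0,b),\qquad b=(01)(b,c_0),\\
c_i=\sigma_i(c_{i+1},c_{i+1})\quad(0\leq i<r-1),\qquad c_{r-1}=\sigma_{r-1}(a,a),
\end{gather*}
where the $\sigma_i$ are arbitrary permutations of $\{0,1\}$. Here
$\delta_0=(a\,c_0\cdots c_{r-1})$ and $\delta_1=(a\,b\,c_0\cdots c_{r-1})$. Thus
$\tau=\tau_A=(ab)$, and the automaton is bireversible. Let $\mathfrak A$ be the
family of those automata of Aleshin type that have an inactive state.

Fix a member of $\mathfrak A$ with $r\geq2$. Read the indices of the $c_i$ modulo
$r$, and put $c=c_0$, $d=c_1$ and $\rho=(c_0\cdots c_{r-1})$. Define
\[z=(ab)^\pm,\qquad \lambda=(abc)^\pm,\qquad \Fc=\Dc_0(ac)^\pm,\qquad
\mu=\Fc\inv\lambda\Fc.\]
Let $\iota$ be the automorphism of $F$ that inverts every $q\in Q$. The element
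$\Fc$ is taken from~\cite[Section 3]{SVV}, as are the parts of the next lemma
that do not involve $\iota$.

\begin{lemma}\label{support}
The element $\Fc$ acts as $\rho$ on $Q$ and as $(ab)\rho$ on $Q\inv$. Moreover,
\[z\Fc=\Fc z=\iota\Fc\iota,\qquad \Fc|_x=\Fc z^{\chi(x)},\qquad
D=\langle z,\lambda,\Fc\rangle.\]
\end{lemma}
\begin{proof}
Put $\Fc_i=\Dc_i(ac)^\pm$. By~\eqref{binary}, $\Fc_0$ acts on $(Q,Q\inv)$ as
$(\rho,(ab)\rho)$, the element $\Fc_1$ acts as $((ab)\rho,\rho)$, and
$\Fc_i|_x=\Fc_{i+\chi(x)}$. This recursion determines the pair $(\Fc_0,\Fc_1)$.
It is also satisfied by $(\Fc_1z,\Fc_0z)$, by $(z\Fc_1,z\Fc_0)$ and by
$(\iota\Fc_1\iota,\iota\Fc_0\iota)$, which proves the first two formulas. It
follows that $\Dc_1\Dc_0\inv=z$ and $\Dc_0\inv\Dc_1=(bc)^\pm$, which proves the
third.
\end{proof}

Conjugation by $z$ inverts both $\lambda$ and $\mu$. Conjugation by $\iota$ fixes
$z$ and $\lambda$ and inverts $\mu$. So $\iota$ normalizes $D$ and
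$E=\langle\lambda,\mu\rangle$. As it carries $\Phi(x,\eta)$ to
$\Phi(x\inv,-\eta)$, it will suffice to study the fans of positive letters.

The element $\mu$ acts as $(abd)$ on $Q$ and as $(adb)$ on $Q\inv$. Put
$R=\{a,b,c,d\}$, and let $\theta\colon\Alt(R)\to\mathbb Z/3$ be the homomorphism
with $\theta((abc))=1$, so that $\theta((abd))=-1$. Its kernel is $V$, and all
other elements are $3$-cycles. The actions of $E$ on $Q$ and $Q\inv$ give
homomorphisms $\theta_+,\theta_-\colon E\to\mathbb Z/3$ with
\[\theta_+(\lambda)=1,\quad\theta_+(\mu)=-1,\qquad
\theta_-(\lambda)=\theta_-(\mu)=1.\]

\begin{lemma}\label{localt}
The group $E$ induces $\Alt(R)\times\Alt(R\inv)$ on the letters, and $D$ is
locally alternating.
\end{lemma}
\begin{proof}
The group $E$ maps onto each factor, and $(\lambda\mu)^2$ is trivial on $Q$ and a
$3$-cycle on $Q\inv$. Its normal closure gives $1\times\Alt(R\inv)$, and the
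first claim follows. On each of $Q$ and $Q\inv$, the group $D$ induces $(ab)$ and
the $n$-cycle $\delta_1$, hence the symmetric group. Taking normal closures in
$D$ gives the second claim.
\end{proof}

By Lemma~\ref{support}, for every letter $x$,
\begin{equation}\label{musection}
\mu|_x=z^{\chi(y)}\mu z^{\chi(y\lambda)},\qquad\text{where } y=x\Fc\inv.
\end{equation}
The factors $z$ can be removed by a change of coordinates, akin to a parity
argument in~\cite{SV}. Put $\gamma(a)=\gamma(b)=\gamma(c)=0$ and
$\gamma(d)=1+\chi(c)$. For $g\in E$ and $x\in R$ define
\[g\at x=z^{\gamma(x)}\,g|_x\,z^{\gamma(xg)},\]
so that $(gh)\at x=g\at x\,h\at{xg}$. Let $\alpha=1$ if $c_0$ is active and
$\alpha=-1$ otherwise, and define $\beta$ in the same way from $c_{r-1}$. Then
\eqref{musection} gives
\begin{equation}\label{table}
\begin{aligned}
\lambda\at a=\lambda\at b=\lambda\at c&=\lambda,&\qquad \lambda\at d&=\lambda^\alpha,\\
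\mu\at a=\mu\at b=\mu\at d&=\mu\inv,& \mu\at c&=\mu^{-\beta}.
\end{aligned}
\end{equation}
In particular, $g\at x\in E$. Under the successive factors of $[\lambda,\mu]$,
the letters $a,b,c,d$ travel along $abddb$, $bccba$, $cabad$ and $ddacc$. Hence
$[\lambda,\mu]$ acts on $Q$ as $(ab)(cd)$. Its square $k_0=[\lambda,\mu]^2$ lies
in $D^{(1)}$, because commutators in $\Alt(R)$ lie in $V$, and
\begin{equation}\label{kzero}
\begin{aligned}
k_0\at a&=\lambda\mu\inv\lambda^{-\alpha}\mu\cdot\lambda\mu^{-\beta}\lambda\inv\mu,\\
k_0\at c&=\lambda\mu\inv\lambda\inv\mu\cdot\lambda^\alpha\mu\inv\lambda\inv\mu^\beta.
\end{aligned}
\end{equation}
Since $\lambda\mu$ and $\mu\lambda$ act on $Q$ as involutions and
$\lambda\mu\inv\lambda\inv\mu$ acts as $(ac)(bd)$, we find that
\begin{equation}\label{double}
k_0\at a\text{ and }k_0\at c\text{ act on $Q$ as }(ac)(bd)
\quad\text{if }\alpha=\beta=-1.
\end{equation}

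\begin{proposition}\label{familysep}
If $n\geq5$, then $D$ is separating.
\end{proposition}
\begin{proof}
By the symmetry $\iota$, we may take $\eps$ positive. Suppose first that
$(\alpha,\beta)\neq(1,1)$. By~\eqref{musection},
$k_0|_{c_2}=[\lambda,\mu^{\pm1}]^2$, so $k_0$ is trivial on both fans of $c_2$.
On the other hand $k_0|_a=k_0\at a$, and~\eqref{kzero} gives
\[\theta_-(k_0|_a)=2-\alpha-\beta\neq0,\qquad\theta_+(k_0|_a)=\beta-\alpha.\]
Thus $k_0$ is a $3$-cycle on $\Phi(a,-)$. It is non-trivial on $\Phi(a,+)$, by
the second formula if $\alpha\neq\beta$ and by~\eqref{double} otherwise. The
latter fan has $n\geq5$ elements, so this case is complete.

Now suppose that $c_0$ and $c_{r-1}$ are active. Put
$\kappa_i=\chi(c_i)+\chi(c_{i+1})$ and $s_i=(-1)^{\kappa_i}$. Then $s_{-1}=1$.
Some $s_i$ equals $-1$, because there is an inactive state. The element
$\nu=\Fc^{-2}\lambda\Fc^2$ acts as $(a\,b\,c_2)$ on both $Q$ and $Q\inv$. The
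section of $\Fc^2$ is $\Fc^2$ at $a$ and $b$, and $\Fc^2z^{\kappa_i}$ at $c_i$.
Therefore
\[\nu|_a=\nu,\quad \nu|_b=\nu z^{\kappa_0},\quad \nu|_{c_2}=z^{\kappa_0}\nu,\quad
\nu|_{c_i}=\nu^{s_{i-2}}\quad(i\neq2).\]
The element $g=(\lambda\nu)^2$ lies in $D^{(1)}$, and
\[g|_a=\lambda\nu\lambda^{s_0}\nu,\qquad g|_b=\lambda\nu^{s_{-2}}\lambda\nu,\qquad
g|_{c_i}=(\lambda\nu^{s_{i-2}})^2\quad(i\neq0,2).\]
Every $s_j$ occurs in one of these sections. That section fixes all letters if
$s_j=1$, and is a $3$-cycle on each of $Q$ and $Q\inv$ if $s_j=-1$. Both cases
occur, so $g$ serves for both signs $\eta$.
\end{proof}

\subsection{An exceptional four-state automaton}\label{four}
Fans with three elements need more precise information. In this subsection $n=4$
and both $c$ and $d$ are inactive, so that $Q=R$ and $\alpha=\beta=-1$.
By~\eqref{musection}, the subgroup $P=E\cup Ez$ of $D$ is self-similar. We have
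$P^{(1)}\leq E$, since the elements of $Ez$ are odd on $Q$.

Define $\psi\colon Q\to\mathbb Z/3$ by $\psi(a)=0$, $\psi(b)=1$ and
$\psi(c)=\psi(d)=2$. Then
\begin{equation}\label{cocycle}
\theta_+(g\at x)=-\theta_-(g)+\psi(x)-\psi(xg)\qquad(g\in E,\ x\in Q).
\end{equation}
Indeed, the set of $g$ for which this holds at every $x$ is a subgroup, and it
contains $\lambda$ and $\mu$ by~\eqref{table}.

Identify $V$ with the additive group of $\mathbb F_4=\{0,1,\omega,\omega^2\}$ so
that $v\mapsto\sigma\inv v\sigma$ is multiplication by $\omega^{\theta(\sigma)}$.
Let $k\in P^{(1)}$ and $x\in Q$. By~\eqref{cocycle}, $k\at x$ acts on $Q$ as an
element of $V$. Let $v_+(k)_x\in\mathbb F_4$ be $\omega^{\psi(x)}$ times this
element, and put $v_-(k)_x=\theta_-(k\at x)\in\mathbb F_3$. The entry
$v_\eta(k)_x$ records the action of $k$ on $\Phi(x,\eta)$, which lies in a
regular group of order four or three. So $v_+$ and $v_-$ are homomorphisms to
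$\mathbb F_4^Q$ and $\mathbb F_3^Q$. For $g\in E$ we have
$(g\inv kg)\at{xg}=(g\at x)\inv k\at x\,g\at x$, and therefore
\begin{equation}\label{conj}
v_-(g\inv kg)_{xg}=v_-(k)_x,\qquad
v_+(g\inv kg)_{xg}=\omega^{-\theta_-(g)}v_+(k)_x.
\end{equation}
We list the entries of a vector in the order $a,b,c,d$.

\begin{lemma}\label{vectors}
The images of $v_+$ and $v_-$ contain all vectors whose entries sum to zero. The
group $P^{(1)}$ is transitive on each fan of each letter, and $P^{(1)}/P^{(2)}$
is abelian.
\end{lemma}
\begin{proof}
By~\eqref{conj} and Lemma~\ref{localt}, the images are subspaces over
$\mathbb F_4$ and $\mathbb F_3$, invariant under even permutations of the
entries. Since $k_0$ commutes with $[\lambda,\mu]$, its two vectors are invariant
under $(ab)(cd)$. From~\eqref{kzero} and~\eqref{double} we get
\[v_-(k_0)=(1,1,-1,-1),\qquad v_+(k_0)=\xi\,(1,1,\omega^2,\omega^2),\quad\xi\neq0.\]
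The first vector and its images $(-1,1,1,-1)$ and $(1,-1,1,-1)$ are independent,
so they span the vectors of sum zero. The span of the second vector and its image
under $(ac)(bd)$ contains $(1,1,0,0)$, whose permutations span the vectors of sum
zero. It follows, using $\iota$ for negative letters, that $P^{(1)}$ induces a
regular abelian group on each fan of each letter. This gives the remaining
claims.
\end{proof}

\subsection{A random automaton}
Choose a bireversible automaton $(A,\tau,\delta)$ over $\{0,1\}$ uniformly at
random. Then $|A|$ is uniform on $\{0,\ldots,n\}$. Given $A$, the permutations
$\tau_A$, $\tau_I$ and $\delta$ of $A$, $I$ and $Q$ are independent and uniform.
We assume that $n$ is large and call an event \emph{negligible} if its
probability is $O(n^{-1.07})$.

Call the automaton \emph{degenerate} if one of the following holds:
\begin{itemize}
\item[(D1)] $A=Q$;
\item[(D2)] $\tau_A=1$ (this includes the case $A=\emptyset$);
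\item[(D3)] $q_0=q_1=q$ for some state $q$.
\end{itemize}
In each case the square of some state acts trivially, so a degenerate automaton
is not free.

\begin{lemma}\label{degenerate}
The automaton is degenerate with probability $(e+3)/n+O(n^{-2})$. It is
non-degenerate and disconnected with probability $O(n^{-2})$.
\end{lemma}
\begin{proof}
The probabilities of (D1) and (D2) are $\frac1{n+1}$ and
$\frac1{n+1}\sum_{k=0}^n\frac1{k!}$. The expected number of $j$-element unions of
connected components is
\[\binom nj\frac{b_jb_{n-j}}{b_n}=\frac{(j+1)(n-j+1)}{(n+1)\binom nj}.\]
This is $\frac2{n+1}$ for $j=1$, and its sum over $2\leq j\leq n/2$ is
$O(n^{-2})$. The second claim follows, and inclusion--exclusion shows that (D3)
has probability $2/n+O(n^{-2})$.

It remains to see that the pairwise intersections have probability $O(n^{-2})$.
This is clear for (D1) and (D2). Given $A$ and $\tau$, the probability of (D3) is
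at most the number of fixed points of $\tau$ divided by $n$. That number has mean
$1$ given (D1), and mean at most $k+1$ given (D2) and $|A|=k$. Since
$\sum(k+1)/k!$ converges, we are done.
\end{proof}

Let $\cyc(\tau)$ be the number of cycles of $\tau$. The law of
$(\delta_0,\delta_1)$ has density $2^{\cyc(\tau)}/(n+1)$ with respect to the
uniform law on pairs of permutations. As $\sum_\tau4^{\cyc(\tau)}=(n+3)!/6$, this
density has second moment $O(n)$, and in our model $2^{\cyc(\tau)}$ has mean
$O(n^2)$. By Markov's inequality, outside a negligible event,
\begin{equation}\label{few}
\cyc(\tau)\leq\log^2n.
\end{equation}

\begin{lemma}\label{randomalt}
The event that the automaton is non-degenerate and $D$ is not locally alternating
is negligible.
\end{lemma}
\begin{proof}
A uniform pair of permutations generates a transitive imprimitive group with
probability at most $n2^{-n/4}$~\cite{Di}. For large $n$ it generates a primitive
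group that is not large with probability at most $n^{\sqrt n}/n!$~\cite{Ba}. By
the Cauchy--Schwarz inequality, these events remain exponentially unlikely for
$(\delta_0,\delta_1)$. The pair $(\bar\delta_0,\bar\delta_1)$ has the same law
and the same orbits. By Lemma~\ref{degenerate}, we may therefore assume that $D$
is large on $Q$ and on $Q\inv$.

If the kernels of these two actions differ, then one kernel is large on the other
set by (A1), and $D$ is locally alternating. Otherwise (A2) gives a permutation
$\pi$ with $\pi\inv\delta_i\pi=\bar\delta_i$ for $i=0,1$. By~\eqref{binary},
\begin{equation}\label{pi}
\pi\inv\tau\pi=\bar\tau,\qquad\delta\pi\delta\inv=\pi\tau_A.
\end{equation}
Here $\pi\neq1$, since $\tau_A\neq1$.

Fix $A$ and $\tau$ satisfying~\eqref{few}. A permutation $\pi$ moving $j\geq2$
points has at most $j/2$ non-trivial cycles, so its centralizer has order at most
$(n-j)!\,j^{j/2}$. It therefore satisfies the second equation of~\eqref{pi} with
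probability at most
\[(n-j)!\,j^{j/2}/n!\leq(e\sqrt j/n)^j.\]
We sum this bound over the solutions of the first equation. There are at most
$n^{\cyc(\tau)}$ of them, so those with $j>\log^4n$ contribute at most
$n^{\log^2n}(e/\sqrt n)^{\log^4n}$. A solution that fixes a point of a cycle of
$\tau$ acts on that cycle as the identity or as a reflection. Hence a solution
with $j\leq\log^4n$ is supported on the cycles of length at most $\log^4n+2$,
which contain at most $2\log^6n$ points. Such solutions contribute at most
\[\sum_{j\geq2}(2\log^6n)^j(e\log^2n/n)^j=O(n^{-2}\log^{16}n).\]
Both contributions are negligible.
\end{proof}

To prove separation we shall take powers of $\tau$ that fix prescribed states.
These powers must retain long cycles.

\begin{lemma}\label{long}
Outside a negligible event, the following hold whenever $A\neq\emptyset,Q$.
\begin{enumerate}
\item If $l,l'$ are the lengths of any two distinct cycles of $\tau$, then
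$\tau^{ll'}$ has a cycle of length at least $n^{0.46}$.
\item If $l,l'$ are the lengths of the shortest cycles of $\tau$ in $A$ and in
$I$, then $\tau^{ll'}$ has a cycle of length at least $n^{0.55}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If all cycles of $\tau^{ll'}$ are shorter than $y$, then all cycle lengths of
$\tau$ lie in
\[S=\{L\geq1\mid L/\gcd(L,ll')<y\}.\]
An integer up to $n^2$ has $n^{o(1)}$ divisors, so $|S|\leq s$ for some
$s=yn^{o(1)}$ independent of $l,l'$. Let $p_k$ be the probability that a uniform
permutation of $k$ points has all its cycle lengths in $S$. The length of the
cycle through a given point is uniform, so
\begin{equation}\label{recursion}
p_0=1,\qquad p_k=\frac1k\sum_{L\in S,\ L\leq k}p_{k-L}.
\end{equation}
In particular, $p_k\leq2s/(k+1)$ for all $k\geq0$.

There are $(n+1)!$ pairs $(A,\tau)$. Mark two cycles, of lengths $l$ and $l'$,
and prescribe for each whether it lies in $A$ or in $I$. Require the unmarked
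cycles to have lengths in $S$ and to cover $k$ points of $A$ and $k'$ points of
$I$. The number of such marked pairs is $n!\,p_kp_{k'}/(ll')$. So the probability
that some choice of two cycles leaves no cycle of length at least $y$ is at most
\begin{equation}\label{sum}
\frac4{n+1}\sum_{l+l'+k+k'=n}\frac{p_kp_{k'}}{ll'}
=O\Bigl(\frac{s^2\log^3n}{n^2}\Bigr).
\end{equation}
Here we used that one of the four variables is at least $n/4$. For $y=n^{0.46}$
the bound is $n^{-1.08+o(1)}$, which proves (1).

Now let $y=n^{0.55}$ and $m=\lceil n^{0.2}\rceil$. Suppose that~\eqref{few} holds
and (2) fails. Since $\tau$ has a cycle of length at least $n/\log^2n$, we have
$ll'>n^{0.4}$. Thus in one of $A$ and $I$ all cycles have length at least $m$,
and on that side we may replace $S$ by $S\cap[m,\infty)$. For this smaller set,
induction using~\eqref{recursion} gives $p_k\leq1/m$ for all $k\geq1$: indeed
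$p_k=0$ for $1\leq k<m$, and $p_k\leq\frac1k(1+\frac{k-m}m)$ for $k\geq m$.
Applying~\eqref{recursion} again gives $p_k\leq(1+s/m)/k$ for $k\geq1$. Hence
$p_k\leq4s/(m(k+1))$ for all $k\geq0$. The bound~\eqref{sum} thus gains a factor
$O(1/m)$ and becomes $n^{-1.1+o(1)}$.
\end{proof}

The next proof uses the elements $\Dc_1\Dc_0\inv$ and $\Dc_0\inv\Dc_1$. Their
special behaviour over a binary alphabet was also exploited in~\cite{BK}.

\begin{proposition}\label{randomsep}
Outside a negligible event, the dual group of a non-degenerate automaton is
locally alternating and separating.
\end{proposition}
\begin{proof}
Fix $A\neq\emptyset,Q$ and $\tau$ satisfying the conclusions of
Lemma~\ref{long}, so that only $\delta$ is random. By Lemma~\ref{randomalt}, it
is enough to bound the probability that $D$ is locally alternating but not
separating.

Put $t=\Dc_1\Dc_0\inv$ and $t'=\Dc_0\inv\Dc_1$. By~\eqref{binary}, $t$ acts on
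$(Q,Q\inv)$ as $(\tau,\bar\tau)$, and $t'$ acts as
$(\delta\inv\tau\delta,\delta\inv\bar\tau\delta)$. Also $t|_x$ is $t$ or $t\inv$
according as $\chi(x)$ is $0$ or $1$, and $t'|_x$ is $t'$ or $(t')\inv$ according
as $\chi(x\Dc_0\inv)$ is $0$ or $1$. These alternatives are constant along the
orbits of $t$ and $t'$ respectively, so the same rules hold for all powers.

Fix states $q\in A$ and $q'\in I$ in shortest cycles of $\tau$ in $A$ and $I$,
and let $L$ be the product of the two cycle lengths. Choose two distinct cycles
of $\tau$ whose union contains $q\delta\inv$ and $q'\delta\inv$, and let $L'$ be
the product of their lengths. Then $t^L$ and $(t')^{L'}$ fix $q$, $q'$ and their
inverses. Let $Z$ be an orbit of $\tau^L$ with $|Z|\geq n^{0.55}$. Let $Z'$ be an
orbit of $\tau^{L'}$ with $|Z'|\geq n^{0.46}$, chosen to depend only on $\tau$
and $L'$.

Suppose that $D$ is locally alternating but not separating. Apply
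Lemma~\ref{notsep} with $x=q^\eps$ and $x'=(q')^\eps$ to the elements $t^L$ and
$(t')^{L'}$. Let $\sigma\in\{\tau,\bar\tau\}$ be the action of $t$ on $Q^\eta$.
We obtain a permutation $f$ such that, with $f'=\delta f\delta\inv$,
\[f\inv\sigma^Lf=\sigma^{-L},\qquad (f')\inv\sigma^{L'}f'=\sigma^{\pm L'}.\]
The sets $Z$ and $Z'$ are orbits of $\sigma^L$ and $\sigma^{L'}$. So $f|_Z$ is
determined by $\sigma$ and one value, and it has at most two fixed points.
Likewise $f'|_{Z'}$ is determined by $\sigma$, $L'$, a sign and one value. The
pair of injections $(f|_Z,f'|_{Z'})$ therefore belongs to a list of at most
$4n^4$ pairs that does not depend on $\delta$. It satisfies
\begin{equation}\label{test}
(pf')\delta=(p\delta)f\qquad\text{whenever }p\in Z'\text{ and }p\delta\in Z.
\end{equation}

Fix a pair from the list. Choose greedily $m=\lfloor n^{0.46}/3\rfloor$ points
$p\in Z'$ for which the sets $\{p,pf'\}$ are disjoint, and reveal $\delta$ on
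these sets in turn. At each step, the conditional probability that $p\delta$ lies
in $Z$ and is not fixed by $f$ is at least $(|Z|-2m-2)/n\geq n^{-0.45}/2$. When
this happens, \eqref{test} fails if $pf'=p$. If $pf'\neq p$, it holds with
conditional probability at most $1/(n-2m)\leq1/2$. The probability that we are
bounding is thus at most
\[4n^4(1-n^{-0.45}/4)^m\leq4n^4\exp(-n^{0.01}/13),\]
which is negligible.
\end{proof}

\section{Freeness results}\label{results}
We now pass from short words to all patterns, and then apply the outcome to the
automata of Section~\ref{cast}.

\subsection{From short patterns to long ones}
For a non-empty reduced word $w$, let $B(w)$ be the set of reduced words of
length one or two whose first letter differs from that of $w$.

\begin{lemma}[Propagation Lemma]\label{propagation}
Let $n\geq4$ and $\ell\geq1$, and let $D$ be a self-similar group that is
transitive on the reduced words of each pattern of length $\ell$. Suppose that
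the following hold for every reduced word $w$ of length $\ell$ and all signs
$\eps,\eta$.
\begin{itemize}
\item[(P1)] $D_w$ is primitive on $Q^\eps\cap B(w)$.
\item[(P2)] There are $x,x'\in Q^\eps\cap B(w)$ and an element of $D_w$ that
fixes both, is trivial on $\Phi(x,\eta)$ and is non-trivial on $\Phi(x',\eta)$.
\item[(P3)] The pointwise stabilizer $M_w$ of $B(w)$ in $D_w$ is non-trivial on
$\Phi(w,\eta)$.
\end{itemize}
Then $D$ is transitive on patterns.
\end{lemma}
\begin{proof}
Note that $M_w$ is normal in $D_w$. It suffices to prove, for all $m\geq\ell$:
\begin{itemize}
\item[$(T_m)$] For each reduced $w$ of length $\ell$, the group $M_w$ is
transitive on the reduced words of length $m$ with prefix $w$ and any given
pattern.
\end{itemize}

We first draw a consequence from $(T_m)$. Let $u$ be reduced of length $m$, and
let $w$ be the prefix of $u\inv$ of length $\ell$. By $(T_m)$ we have
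$D_w=D_{u\inv}M_w$. So $D_{u\inv}$ and $D_w$ induce the same group on
$B(w)=B(u\inv)$. The set $uB(u\inv)$ consists of the reduced words extending $u$
by one or two letters. Lemma~\ref{reverse}, (P1) and (P2) now give:
\begin{itemize}
\item[$(C_m)$] For each reduced $u$ of length $m$ and all $\eps,\eta$, the group
$D_u$ is primitive on $\Phi(u,\eps)$. Moreover, some $k\in D_u$ fixes two words
$v,v'\in\Phi(u,\eps)$, is trivial on $\Phi(v,\eta)$ and is non-trivial on
$\Phi(v',\eta)$.
\end{itemize}

The statement $(T_\ell)$ is trivial. A non-trivial normal subgroup of a primitive
group is transitive, so $(T_{\ell+1})$ follows from $(C_\ell)$ and (P3).

Let $m>\ell$, and assume $(T_{m-1})$ and $(T_m)$. Take signs $\eps,\eta$ and a
reduced word $u$ of length $m-1$, with prefix $w$ of length $\ell$. Choose
$k,v,v'$ as in $(C_{m-1})$. By $(T_m)$ there is $g\in M_w$ with $v'g=v$. Then
$gkg\inv$ is trivial on $\Phi(v',\eta)$. Hence $[g,k]$, which belongs to $M_w$
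and fixes $v'$, acts on $\Phi(v',\eta)$ as $k\inv$ does, that is, non-trivially.
Now $M_w\cap D_{v'}$ is normal in $D_{v'}$, and $D_{v'}$ is primitive on
$\Phi(v',\eta)$ by $(C_m)$. So $M_w\cap D_{v'}$ is transitive on this fan.
Together with $(T_m)$, this proves $(T_{m+1})$.
\end{proof}

\begin{theorem}\label{local}
Let $\Ac$ be a bireversible automaton with $n\geq5$ states over any finite
alphabet. If its dual group $D$ is locally alternating and separating, then $D$
is transitive on patterns and $\Ac$ is free.
\end{theorem}
\begin{proof}
We apply the Propagation Lemma with $\ell=1$. Transitivity on letters of each
sign and (P1) are immediate. Since $D$ is $2$-transitive on $Q^\eps$, an element
as in the definition of separation exists for every ordered pair of distinct
letters $x,x'\in Q^\eps$. This gives (P2).

Put $K=D^{(1)}$, and let $N(x,\eta)$ be the kernel of $K$ on $\Phi(x,\eta)$. Let
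$x\neq x'$ have the same sign. Since $K$ is normal in $D_{x'}$, separation and
(A1) show that $K$ is large on $\Phi(x',\eta)$. Thus $K$ is large on every fan of
every letter. Since $N(x,\eta)$ is normal in $K$, the same argument shows that
$N(x,\eta)$ is large on $\Phi(x',\eta)$. Hence
\begin{equation}\label{index}
[K:N(x,\eta)N(x',\eta)]\leq2.
\end{equation}

Let $\Psi$ be a fan of a letter $w$. We claim that $N(x,\eta)$ is large on $\Psi$
for every letter $x\neq w$ and every $\eta$. If it is not, it induces $1$ or $V$
on $\Psi$, by (A1). Some element of $D_w$ moves $x$ to a letter $x'\neq x$.
Conjugating by it shows that $N(x',\eta)$ induces the same group on $\Psi$.
By~\eqref{index}, $K$ then induces a $2$-group on $\Psi$, a contradiction.

Form the iterated commutator subgroup of all the groups $N(x,\eta)$ with
$x\neq w$. These groups are normal in $K$, so the result lies in their
intersection and fixes $B(w)$ pointwise. By the claim, the group that it induces
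on $\Psi$ contains a term of the lower central series of $\Alt(\Psi)$. This term
is non-trivial because $|\Psi|\geq4$. Thus (P3) holds, and $D$ is transitive on
patterns.

If all states induced the same permutation of the alphabet, then $g|_q$ would be
independent of $q\in Q$ for $g=\Dc_i$, and hence for all $g\in D$. This
contradicts separation, so Lemma~\ref{criterion} applies.
\end{proof}

\subsection{Freeness for automata in $\mathfrak A$}
For the exceptional automaton we use the Propagation Lemma one level deeper.

\begin{proposition}\label{fourtrans}
The group $P$ of Section~\ref{four} is transitive on patterns.
\end{proposition}
\begin{proof}
Take $\ell=2$. Lemmas~\ref{localt} and~\ref{vectors} give transitivity on
patterns of length two. Let $w=xy$ be reduced. By the symmetry $\iota$ we may
assume that $x\in Q$, and we may use Lemma~\ref{vectors} for the fans of negative
letters as well.

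Since $P^{(1)}$ is transitive on the fans of $x$, we have $P_x=P_wP^{(1)}$. So
$P_w$ and $P_x$ induce the same group on the letters, and (P1) follows from
Lemma~\ref{localt}.

For (P2), choose distinct letters $x_1,x_2,x_3\in Q^\eps\setminus\{x\}$. By
Lemma~\ref{vectors}, the elements of $P^{(1)}$ that are trivial on
$\Phi(x_1,\eta)$ induce at least nine permutations of
$\Phi(x_2,\eta)\cup\Phi(x_3,\eta)$. Those that also fix $w$ form a subgroup of
index at most four. One of them is therefore non-trivial on $\Phi(x_2,\eta)$ or
on $\Phi(x_3,\eta)$.

We turn to (P3). Let $M=\{g|_x\mid g\in P^{(1)}\}$. This group is contained in
$E$. By Lemma~\ref{reverse} it is normal in $P_{x\inv}$, and so it is normalized
by $P^{(1)}$. It induces $V$ on $Q$ and a group of order three on $Q\inv$, and
hence their direct product on $Q^\pm$. Let $Y$ be the set of letters other than
$x\inv$ that have the sign of $y$. Then $M$ is transitive on $Y$.

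We find $m\in M$ and $k\in P^{(1)}$ such that the element
$h=m\inv km\,k\inv$ of $M\cap P^{(1)}$ is trivial on some, but not all, of the
fans $\Phi(y',\eta)$ with $y'\in Y$.
\begin{itemize}
\item If $y$ is negative, then $|Y|=3$. Take $m$ permuting $Y$ cyclically, and
take $k$ non-trivial on exactly one of the three fans, as Lemma~\ref{vectors}
allows. Then $h$ is non-trivial on exactly two.
\item If $y$ is positive and $\eta$ is negative, take $m$ acting on $Q$ as
$(ab)(cd)$, and take $v_-(k)=(1,-1,0,0)$. By~\eqref{conj},
$v_-(h)=(-2,2,0,0)$.
\item If $y$ and $\eta$ are positive, take $m$ trivial on $Q$ with
$\theta_-(m)=-1$, and take $v_+(k)=(1,1,0,0)$. By~\eqref{conj},
$v_+(h)=(\omega-1)(1,1,0,0)$.
\end{itemize}

Let $\Omega$ be the union of these fans. The fixed point set of $h$ in $\Omega$
is not $M$-invariant, so $M$ induces a non-abelian group on $\Omega$. Some
commutator of two elements of $P^{(1)}$ is therefore non-trivial on a fan
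$\Phi(xy',\eta)$ with $y'\in Y$. After conjugating within $P^{(1)}$ we may assume
that $y'=y$. This commutator lies in $P^{(2)}$ by Lemma~\ref{vectors}, which
proves (P3).
\end{proof}

We can now complete the classification.

\begin{theorem}\label{aleshin}
The states of an $n$-state automaton of Aleshin type freely generate a free group
of rank $n$ if and only if at least one of them is inactive.
\end{theorem}
\begin{proof}
If all states are active, each acts as the involution $(01)^*$ that complements
every symbol. Now consider a member of $\mathfrak A$. For $n\geq5$, apply
Theorem~\ref{local}, whose hypotheses hold by Lemma~\ref{localt} and
Proposition~\ref{familysep}. For $n=4$ with two inactive states, apply
Proposition~\ref{fourtrans} and Lemma~\ref{criterion}. The two automata with
$n=4$ and one inactive state are free by the main theorem of~\cite{SVV}. The only
member with $n=3$ is Aleshin's automaton, which is free by~\cite{VV1}.
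\end{proof}

\subsection{Freeness for almost all automata}

\begin{theorem}\label{generic}
Consider the $(n+1)(n!)^2$ bireversible automata over $\{0,1\}$ on a given set of
$n$ states. Apart from a proportion $O(n^{-1.07})$, each of them is either
degenerate, or connected and free. The proportion of free automata among them is
\[1-\frac{e+3}n+O(n^{-1.07}).\]
The number of all invertible automata over $\{0,1\}$ on this set whose states
freely generate a free group of rank $n$ is
\[\bigl(n-e-2+O(n^{-0.07})\bigr)(n!)^2.\]
\end{theorem}
\begin{proof}
The first claim combines Proposition~\ref{randomsep}, Theorem~\ref{local} and the
second part of Lemma~\ref{degenerate}. Degenerate automata are not free, so the
first part of that lemma gives the proportion. By Proposition~\ref{necessary},
multiplying it by $(n+1)(n!)^2$ counts all free automata.
\end{proof}

\subsection{Free products of groups of order two}
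Let $\Ac$ be of Aleshin type, and let $\Ac'$ have the same transitions and the
opposite outputs. The state $q'$ of $\Ac'$ corresponding to $q$ acts as
$q\,(01)^*$. The automata $\Ac'$ form the family considered in~\cite{SV}, and
$\Ac'$ has an active state exactly when $\Ac\in\mathfrak A$. The last assertion
below is thus the conjecture of Savchuk and Vorobets. The passage from free
groups to free products is the one used in~\cite{VV2,SVV}.

\begin{theorem}\label{bellaterra}
Let $\Ac\in\mathfrak A$ have $n$ states. Then $(01)^*$ and the states of $\Ac'$
are involutions, and together they generate the free product of the corresponding
$n+1$ groups of order two. In particular, $\Ac'$ generates a free product of $n$
groups of order two.
\end{theorem}
\begin{proof}
In $\Ac'$ the permutation $\tau$ interchanges two inactive states and fixes the
others. Hence $\tau_A=1$ for $\Ac'$, and the square of each $q'$ is trivial. Let
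$W$ be the free product of groups of order two with generators $s$ and $s_q$, for
$q\in Q$. Send $s$ to $(01)^*$ and $s_q$ to $q'$. The elements $s_qs$ freely
generate a subgroup of index two in $W$, and they are sent to the states of
$\Ac$. By Theorem~\ref{aleshin}, the kernel meets this subgroup trivially. It
therefore has order at most two, and so is central. Since $W$ has trivial centre,
the kernel is trivial.
\end{proof}

\end{document}
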